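# Competitive allocation of a mixed manna by pivoting on welfare weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chaudhury, Garg, McGlaughlin and Mehta proved that a Lemke-type algorithm finds a competitive equilibrium of goods and bads under separable piecewise linear concave utilities. They deduced existence, rationality, membership in PPAD and generic oddness. We give a short proof of these results. We keep every market cleared and relax only the budgets. One inequality then controls the whole path: agents whose welfare weights are much smaller than everyone else's have money left over.

## 1. The theorem and what is new

There are $n\ge2$ agents and $m$ divisible items. Agent $i$ owns $w_{ij}\ge0$ of item $j$, whose supply is $Q_j=\sum_iw_{ij}>0$. Her utility is $\sum_ju_{ij}(x_{ij})$. Each $u_{ij}$ is concave and piecewise linear on $[0,\infty)$, with $u_{ij}(0)=0$. Its maximal linear pieces are called *segments*, and their slopes may have either sign.

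A *competitive equilibrium* consists of prices $p\in\mathbb R^m$ and bundles $x_i\ge0$ such that $\sum_ix_{ij}=Q_j$ for all $j$, and each $x_i$ maximizes agent $i$'s utility subject to $p\cdot x_i\le p\cdot w_i$.

The *economy graph* has an arc $i\to k$ if agent $k$ owns some of an item $j$ for which the last slope of $u_{ij}$ is positive. We consider two hypotheses.

- **(A)** The economy graph is strongly connected.
- **(B)** No slope is positive (the all-bads case).

**Theorem 1** (Chaudhury, Garg, McGlaughlin and Mehta [2]). *Assume (A) or (B).*

*(a) There is an explicit linear complementarity problem (LCP) of polynomial size on which Lemke's algorithm terminates and yields a competitive equilibrium. In particular, an equilibrium exists.*

*(b) For rational data this equilibrium is rational, and finding an exact equilibrium is in PPAD.*

*(c) If the slopes, the lengths of the bounded segments and the endowments are algebraically independent over $\mathbb Q$, then the number of equilibria, up to scaling of prices, is finite and odd.*

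### Previous work

Bogomolnaia, Moulin, Sandomirskiy and Yanovskaya [1] initiated the study of mixed manna and conjectured oddness for linear utilities and equal incomes. For goods alone, pivot algorithms are due to Eaves [6] and to Garg, Mehta, Sohoni and Vazirani [8]. Filos-Ratsikas, Hansen, Høgh and Hollender [7] simplified the proofs of rationality and PPAD membership for goods markets, using fixed-point circuits in place of pivoting. The special case of linear Fisher markets with chores was recently shown to be CLS-complete [9, 11].

The proof in [2] is the only proof of Theorem 1 that we know. Its auxiliary variable relaxes the budgets, the clearing of goods and the optimality conditions for goods. The resulting LCP has secondary rays and non-equilibrium solutions, and the authors report that they found no formulation without them. They therefore need:

- a chain of lemmas excluding each way in which prices could vanish, followed by an analysis of rays (§5.1);
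- a separate convergence proof for (B) (Appendix D);
- a nondegeneracy proof along the whole path (Appendix C.7).

Section numbers and comparisons refer to the arXiv version of [2].

### What is new

We use a different LCP, in which the auxiliary variable appears only in the budgets. Every solution with that variable equal to zero is an equilibrium, and under lexicographic tie-breaking there is no secondary ray. Lemma 2 below replaces the analysis of vanishing prices. One convergence proof covers (A), (B) and degenerate instances. It uses only linear programming duality and facts that hold for every LCP.

We do not need the assumptions of [2] that each $u_{ij}$ is monotone and, under (A), that each agent owns both a good and a bad. Section 6, which is not needed for Theorem 1, also proves the following.

**Theorem 2.** *Assume (A) or (B), and let $\ell$ be the total number of segments.*

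*(a) The algorithm makes at most $\ell^{O(\min(n,m))}$ pivots.*

*(b) Oddness holds for any fixed positive endowments, provided the slopes and bounded lengths are algebraically independent over $\mathbb Q(w)$.*

In [2], the polynomial bound for fixed $n$ or $m$ is proved under (B) and left open for a mixed manna. Part (b) covers unit supplies and equal endowments, the setting of [1]. The PPAD-hardness theorem of [2] is a separate result, which we do not revisit.

Searching over welfare weights is Negishi's idea [12]; see [4, 14] for earlier algorithms for piecewise linear economies. The money variables and conditions (L1)–(L2) below come from [2, 6, 8]. The counting method for Theorem 2(a) comes from [5, 8].

## 2. Auctions and the gap lemma

Write $u_e$ and $L_e$ for the slope and length of a segment $e$, and $E_j$ for the set of all agents' segments for item $j$. When $e,i,j$ appear together, $i$ and $j$ are the agent and item of $e$. We give the last segment of each $u_{ij}$ the nominal length $2Q_j$, so no allocation fills it.

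Call item $j$ a *good* or a *bad*, and give it a sign $\sigma_j$, as follows:

$$
\text{good }(\sigma_j=1)\text{ if }\sum_{e\in E_j:\,u_e>0}L_e>Q_j,
\qquad
\text{bad }(\sigma_j=-1)\text{ if }\sum_{e\in E_j:\,u_e\ge0}L_e<Q_j .
$$

An instance is *normal* if every item is a good or a bad, and it satisfies either (A) or

- **(B′)** all slopes are negative and every agent owns something.

We assume normality for now. The reduction to this case is at the end of Section 4.

Give each agent a weight $r_i>0$, and let segment $e$ *bid* $r_iu_e$. An *outcome* is a triple $(r,p,x)$ such that $0\le x_e\le L_e$, every market clears ($\sum_{e\in E_j}x_e=Q_j$), and

$$
r_iu_e>p_j\ \Rightarrow\ x_e=L_e,\qquad r_iu_e<p_j\ \Rightarrow\ x_e=0. \tag{1}
$$

Thus each item goes to its highest bids at a uniform price. The segments of each $u_{ij}$ fill in order, so we identify $(x_e)$ with the bundles $(x_{ij})$. In an outcome,

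$$
p_j\ge r_iu_e\ \text{ if $e$ is a last segment},\qquad p_j\le r_iu_e\ \text{ if }x_e>0. \tag{2}
$$

Let $g_i=p\cdot(w_i-x_i)$ be agent $i$'s *surplus*. Clearing gives $\sum_ig_i=0$. In particular, $g=0$ at every equilibrium.

**Lemma 1.** *A pair $(p,x)$ is an equilibrium if and only if $(r,p,x)$ is an outcome with $g=0$ for some $r$.*

*Proof.* By concavity, agent $i$'s problem is a linear program in her amounts $x_e$. By duality, a bundle with $g_i=0$ is optimal if and only if, for some $\lambda_i\ge0$, her segments with $u_e>\lambda_ip_j$ are full and those with $u_e<\lambda_ip_j$ are empty. For $\lambda_i>0$ this is (1) with $r_i=1/\lambda_i$. It remains to show that $\lambda_i>0$ at an equilibrium.

Under (A), agent $i$ has a last segment of positive slope. It is not full, so $\lambda_i\ne0$.

Under (B′), every used segment has $\lambda_ip_j\le u_e<0$, so all prices are negative. Then $p\cdot x_i=p\cdot w_i<0$ for each $i$. So agent $i$ uses some segment, and $\lambda_i\ne0$. ∎

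Let $\mu$ and $U$ be the least and greatest absolute values of the nonzero slopes, and let $\omega$ be the least positive $w_{ij}$. Put

$$
K=\frac{2U\sum_jQ_j}{\mu\,\omega},\qquad\text{so that } K\mu\ge2U .
$$

A *gap* is a partition of the agents into nonempty sets $S,T$ with $\min_Tr_i\ge K\max_Sr_i$. A set of agents used as a subscript denotes a sum over that set.

**Lemma 2 (gap lemma).** *If an outcome has a gap $(S,T)$, then $g_S>0>g_T$.*

*Proof.* Since $g_S+g_T=0$, either inequality suffices. Let $a=\max_Sr_i$. By (2), every price is at least $-Ua$, and $S$ consumes no item priced above $Ua$.

Assume (A). By the previous sentence, each term of

$$
g_S=\sum_jp_j\,(w_{Sj}-x_{Sj})
$$

is at least $-UaQ_j$. An arc from $T$ to $S$ gives an item $j$ with $w_{Sj}\ge\omega$ and, by (2), $p_j\ge Ka\mu>Ua$. Its term is at least $Ka\mu\omega=2Ua\sum_kQ_k$. Hence $g_S>0$.

Assume (B′). Every bid from $T$ is at most $-Ka\mu<-Ua$, so $T$ consumes nothing. All prices are negative by (2), so $g_T=p\cdot w_T<0$. ∎

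## 3. The LCP

Fix the last agent's weight at $r_n=R:=K^n$. The unknowns are the other weights, the absolute prices $q_j$, the money amounts $f_e=q_jx_e$, a number $s_e$ for each segment, and Lemke's auxiliary variable $z\ge0$. The quantities

$$
p_j=\sigma_jq_j,\qquad g_i=\sum_j\sigma_j\Big(w_{ij}q_j-\sum_{e\text{ of }u_{ij}}f_e\Big)
$$

are linear in these unknowns. Write $\alpha\perp\beta$ for "$\alpha\ge0$, $\beta\ge0$ and $\alpha\beta=0$". The system is

$$
\begin{array}{lrcll}
\text{(L1)}\quad& f_e&\perp& p_j+s_e-r_iu_e &\quad\text{for each segment }e,\\[2pt]
\text{(L2)}& s_e&\perp& L_eq_j-f_e &\quad\text{for each segment }e,\\[2pt]
\text{(L3)}& q_j-\mu/2&\perp& \sigma_j\big(Q_jq_j-\sum_{e\in E_j}f_e\big) &\quad\text{for each item }j,\\[2pt]
\text{(L4)}& r_i-1&\perp& z-g_i &\quad\text{for each agent }i<n.
\end{array}
$$

**Lemma 3.** *Fix weights $r_i\ge1$. The solutions $(q,f,s)$ of (L1)–(L3) correspond bijectively to the outcomes with these weights. All of them have $q_j>\mu/2$.*

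*Proof.* For $q_j>0$, conditions (L1) and (L2) say exactly that $x_e=f_e/q_j$ lies in $[0,L_e]$, that (1) holds, and that $s_e=\max(0,r_iu_e-p_j)$.

Suppose (1) holds and $\sigma_jp_j\le\mu/2$. If $j$ is a good, all its segments of positive slope are full. If $j$ is a bad, all its segments of negative slope are empty. In both cases

$$
\sigma_j\Big(Q_j-\sum_{e\in E_j}x_e\Big)<0,
$$

which contradicts both (L3) and clearing. So solutions and outcomes alike have $\sigma_jp_j>\mu/2$. Given this, (L3) is the clearing equation. ∎

**Lemma 4.** *(i) The variables $r,q,f,s$ are bounded on the solution set of (L1)–(L4).*

*(ii) The solutions with $z=0$ correspond bijectively to the outcomes with $g=0$ and $r_n=R$. All of them have $r_i>1$ for every $i$.*

*Proof.* If two weights have ratio at least $K^n$, then sorting the weights reveals a gap separating them.

(i) If some $r_i\ge R^2$, there is a gap with $n\in S$. Each $k\in T$ has $r_k>1$, so $g_k=z\ge0$ by (L4). This contradicts Lemma 2. So the weights are bounded. By (2), each price lies between two bids. This bounds $q$, and hence $f$ and $s$.

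(ii) Both kinds of object are outcomes with $r_n=R$ and $g_i\le0$ for all $i<n$. If some $r_i\le1$, there is a gap with $n\in T$. Then $g_S\le0$, contradicting Lemma 2. So all $r_i>1$. Given this, (L4) with $z=0$ says that $g_i=0$ for $i<n$, which is equivalent to $g=0$. Lemma 3 gives the bijection. ∎

Scaling $r$ and $p$ together preserves outcomes. So, by Lemma 1, the solutions with $z=0$ yield exactly the equilibria, up to scaling.

## 4. Lemke's algorithm

Let $y$ and $v$ be the vectors of left and right sides of (L1)–(L4), and let $N$ be their length. The system has the standard form

$$
v=b+My+dz,\qquad y,v,z\ge0,\qquad y\cdot v=0,
$$

where $d$ is the indicator vector of the rows (L4). Break ties in the usual way, by adding $\varepsilon^k$ to $b_k$ for $k=1,\dots,N$. The following facts hold for every system of this form and all sufficiently small $\varepsilon>0$. For (P1) and (P2) see [10] and [3, Chapter 4]; (P3) is due to Todd [13].

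- **(P1)** Every solution $(y,v,z)$ has at least $N$ positive coordinates. The feasible bases do not depend on $\varepsilon$, and they remain feasible at $\varepsilon=0$.
- **(P2)** The solutions form finitely many disjoint polygonal paths and cycles. The ends of the paths are exactly the *rays* (unbounded edges) and the solutions with $z=0$. Started on a ray, Lemke's algorithm pivots along its path to the other end, treating $\varepsilon$ symbolically.
- **(P3)** The paths and cycles have a consistent orientation that can be computed from the current basis by the sign of a determinant.

**Lemma 5.** *The perturbed system has exactly one ray, and it can be found by sorting.*

*Proof.* The basis and entering variable of a ray also give a half-line of solutions at $\varepsilon=0$, with the same direction. By Lemma 4(i), $y$ is constant in that direction. Hence $z\to\infty$ along the ray, and (L4) forces $r=(1,\dots,1,R)$. Conversely, any solution of the perturbed (L1)–(L3) with these weights satisfies (L4) for all large $z$. So it suffices to show that there is exactly one such solution.

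With $r$ fixed, the items are independent, so fix an item $j$. The perturbation shifts the bids $r_iu_e$, the *capacities* $L_eq_j$ and the *supply* $Q_jq_j$ by distinct powers of $\varepsilon$, up to sign. The bids are therefore distinct. No set of segments has total capacity equal to the supply, and which of the two is larger does not depend on $q_j\ge\mu/2$. Indeed, the total length decides the comparison unless it equals $Q_j$, in which case the lowest power of $\varepsilon$ decides it.

Sort the segments by decreasing bid. Let $e^*$ be the first one at which the cumulative capacity exceeds the supply, and let $\beta$ be its bid. By the definition of goods and bads, $u_{e^*}$ has sign $\sigma_j$. Thus $\sigma_j\beta>\mu/2$.

By (L1) and (L2), $\sum_ef_e$ exceeds the supply if $p_j<\beta$ and falls short of it if $p_j>\beta$. So the right side of (L3) is negative if $q_j<\sigma_j\beta$, and both sides are positive if $q_j>\sigma_j\beta$. Hence $p_j=\beta$ and the market clears. The segments before $e^*$ are full, those after it are empty, and $e^*$ takes the remainder. This determines $q_j$, $f$ and $s$, and these values are a solution. ∎

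After a principal pivot on this initial auction, the ray is the textbook primary ray $y=0$, with covering vector $d$.

**Proof of Theorem 1(a) and (b) for normal instances.** Start Lemke's algorithm on the unique ray. By (P2), it ends at a solution with $z=0$. By (P1), the final basis gives a solution of the unperturbed system with $z=0$. By Lemmas 4 and 1, this is an equilibrium.

For rational data the system has polynomial bit size, and its basic solutions are rational. By (P2) and (P3), its vertices form a directed graph of paths and cycles, with predecessor and successor computable in polynomial time. Lemma 5 supplies one end, and every other end yields an equilibrium. This is a reduction to End-of-Line, so the problem is in PPAD. ∎

**Reduction to normal instances.** If an item is neither a good nor a bad, give it price $0$. Fill its segments of positive slope, and place the rest of it on segments of slope zero. This maximizes every $u_{ij}$ for that item, so we may delete it. No arc is lost, because an item that creates an arc is a good. This settles (A).

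Under (B), all remaining items are bads. An agent who owns none of them receives none, which is optimal for her, and we delete her. If no item remains, we are done. If only one agent remains, she keeps her endowment, priced at her marginal utilities.

Otherwise, take $\mu$ and $U$ from the remaining instance and replace each zero slope by $-\eta$, where $\eta=\mu^2/(2U)<\mu$. The new instance satisfies (B′). Take an outcome of it with $g=0$, and let $a=\min_ir_i$. Every bad uses a segment whose original slope is negative, so (2) gives $\mu a\le-p_j\le Ua$ for all $j$. We check that each bundle is optimal for the original utilities.

- If agent $i$ uses no originally negative segment, her original utility is $0$, which is its maximum.
- Otherwise $r_i\mu\le Ua$ by (2), so $-r_i\eta\ge-\mu a/2>p_j$ for all $j$. All her modified segments are then full. So (1) still holds when their slopes return to $0$, and her bundle is optimal by duality.

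This completes the proof of Theorem 1(a) and (b). ∎

## 5. Oddness

Assume the hypothesis of Theorem 1(c). No slope or endowment is zero, and no sum of lengths in $E_j$ equals $Q_j$. So the instance is already normal. Call a segment *tied* if its bid equals the price.

**Lemma 6.** *In an outcome with $g=0$, no tied segment is full or empty.*

*Proof.* Suppose $e_0$ is such a segment, and scale so that $r_n=1$. Consider the field generated over $\mathbb Q$ by:

- the lengths of the bounded segments;
- the prices, the weights $r_1,\dots,r_{n-1}$, and the $w_{ij}$ with $i<n$ and $j<m$, which are $nm$ numbers in all;
- one number for each segment $e\ne e_0$, namely $x_e$ if $e$ is tied and $u_e$ otherwise.

A tied segment has $u_e=p_j/r_i$. The untied segments and $e_0$ are full or empty. So the field contains every $u_e$ and every $x_e$. Since $p_m\ne0$ by Lemma 3, the equations $g_i=0$ give $w_{im}$ for $i<n$. Clearing then gives every $w_{nj}$.

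Thus the field contains all the parameters, yet it has one generator fewer than there are parameters. This contradicts algebraic independence. ∎

**Proof of Theorem 1(c).** Take an unperturbed solution with $z=0$. The left sides of (L3) and (L4) are positive, by Lemmas 3 and 4. If both sides of (L1) vanished, the segment would be tied and empty. If both sides of (L2) vanished, it would be tied and full. By Lemma 6, every such solution therefore has exactly $N$ positive coordinates.

The corresponding $N$ columns are independent. Otherwise, moving along a linear dependence until a coordinate vanishes would give such a solution with fewer positive coordinates. So the solution is a nondegenerate basic solution, and its basis stays feasible for small $\varepsilon$. Together with (P1), this shows that the perturbed and unperturbed systems have equally many solutions with $z=0$. The paths have an even number of ends, and exactly one end is a ray. So this number is finite and odd.

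Finally, each equilibrium $(p,x)$ has only one weight vector. Indeed, by (1) its weight vectors form a convex set. Distinct ones give distinct solutions after scaling $(r,p)$ to $r_n=R$, so this convex set is finite and hence a single point. The solutions with $z=0$ therefore correspond bijectively to the equilibria up to scaling. ∎

## 6. Proof of Theorem 2

### (a) The number of pivots

Work in the perturbed system. A *pattern* chooses one side of each complementary pair to vanish. By (P1), the solutions with a given pattern form a polyhedron of dimension at most one, which has at most two vertices. So it suffices to cover the vertices by few patterns.

At every vertex the right side of (L3) vanishes, by Lemma 3 and (P1). Knowing that a segment is full, that it is empty, or that it is tied identifies a vanishing side in both (L1) and (L2). We use the standard fact that $H$ hyperplanes in $\mathbb R^k$ determine $O(H^k)$ cells of all dimensions, and show that one pattern serves for each cell.

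*Few agents.* Cut $r$-space by the hyperplanes $r_i=1$ and by those on which two bids for the same item are equal. On a cell, the order of the bids is fixed. So is the segment $e^*$ from the proof of Lemma 5, with equal bids ordered in a fixed way, and its bid is the price. Hence each segment is full throughout the cell, empty throughout, or tied throughout. Whether $r_i=1$ settles (L4). There are $\ell^{O(n)}$ cells.

*Few items.* A segment of nonzero slope is tied at exactly one value $t_e$ of its agent's weight, and $t_e$ is affine in $p$. A segment of slope zero is always empty for a good and always full for a bad. Cut $(p,z)$-space by the hyperplanes comparing the $t_e$ with each other, with $1$ and with $R$. This settles the segments of agent $n$.

Fix a cell and an agent $i<n$. Let $\tau_0=1$, let $\tau_1<\dots<\tau_k$ be her distinct values $t_e>1$, and let $\tau_{k+1}=\infty$. For $r_i\in(\tau_h,\tau_{h+1})$, each of her segments is full or empty. The right side of (L4) is then an affine function $Z_h(p,z)$.

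As $r_i$ passes a value $\tau_h$, she takes more of a good or less of a bad, which lowers $g_i$. Hence $Z_0<\dots<Z_k$. At $r_i=\tau_h$, the right side of (L4) is at most $Z_h$, and it is at least $Z_{h-1}$ if $h\ge1$.

Cut the cell further by the hyperplanes $Z_h=0$ for all agents $i<n$. For agent $i$, let $h$ be least with $Z_h\ge0$; if there is none, the subcell contains no solution.

- If $Z_h>0$, then (L4) forces $r_i=\tau_h$.
- If $Z_h=0$, then (L4) forces its right side to vanish and her segments to be filled as on $(\tau_h,\tau_{h+1})$.

Either way, her part of the pattern is settled. There are $\ell^{O(m)}$ subcells. ∎

### (b) Fixed positive endowments

The instance is again normal, so only Lemma 6 needs a new proof. Suppose $e_0$ is tied and is full or empty, and scale so that $|p_1|=1$. Let $F=\mathbb Q(w)$.

Form a bipartite graph on the $m$ items and the $n'$ agents who consume something or to whom $e_0$ belongs. Its edges are the pairs $ij$ with $x_{ij}>0$. Say it has $h$ edges and $c$ components. Every component contains an agent, and at most one contains no item. Let $F'$ be generated over $F$ by the prices, the $x_{ij}$ and these $n'$ weights.

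Choose $c-1$ components that contain items. Summing the budget equations over each chosen component $C$ gives

$$
\sum_{j\in C}Q_jp_j=\sum_jw_{Cj}\,p_j .
$$

These $c-1$ linear equations over $F$ are independent. Indeed, the columns of one item from each chosen component form a strictly column diagonally dominant matrix, because an agent of the remaining component owns some of every item. So the prices have transcendence degree at most $m-c$ over $F$.

Given the prices and the $x_{ij}$ outside a spanning forest, the budget and clearing equations determine the other $x_{ij}$, leaf by leaf. Therefore

$$
\operatorname{trdeg}_FF'\le(m-c)+\big(h-(n'+m-c)\big)+n'=h .
$$

For each edge $ij$, either a segment of $u_{ij}$ is partly filled and has slope $p_j/r_i$, or $x_{ij}$ is a nonempty sum of bounded lengths. So each edge eliminates one parameter of $u_{ij}$ over $F'$. The equation $u_{e_0}=p_j/r_i$ eliminates one more, since $e_0$ is not partly filled.

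If there are $D$ slopes and bounded lengths in all, their transcendence degree over $F$ is thus at most $h+(D-h-1)<D$, a contradiction. ∎
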